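\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{mydef}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Finiteness for quasi-alternating resolutions]{A finiteness theorem for L-space surgeries and quasi-alternating resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, given two L-spaces, only finitely many fibred knots in the first have an integral surgery to the second. If their first homology groups have coprime orders, the same holds for all knots. Consequently, only finitely many links resolve at a crossing to a given pair of quasi-alternating links with coprime determinants. In particular, Greene's conjecture that there are finitely many quasi-alternating links of each determinant cannot first fail at a prime.
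\end{abstract}

\maketitle

\section{Introduction}

The quasi-alternating links of Ozsv\'ath and Szab\'o \cite{OS3} are those that can be reduced to unknots by resolving crossings at which the determinant is additive.

\begin{mydef}
The class of quasi-alternating links is generated from the unknot by the following rule: if the two resolutions $L_0,L_1$ of a link $L$ at a crossing are quasi-alternating and $\det L=\det L_0+\det L_1$, then $L$ is quasi-alternating.
\end{mydef}

Non-split alternating links belong to this class, and the double branched cover $\Sigma(L)$ of any member is an L-space \cite{OS3}. Classifications exist only in special families. For example, Issa \cite{Is} determined the quasi-alternating Montesinos links and characterised them by their double branched covers.

There are only finitely many alternating links of each non-zero determinant, and Greene \cite{Gr} conjectured the same for quasi-alternating links. Lidman and Sivek \cite{LS} confirmed this for determinant at most $7$, and Greene and Levine \cite{GL} proved the analogue for strong L-spaces. Homological thinness alone does not imply finiteness \cite{GW}.

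The definition invites an induction on the determinant. The difficulty is that $L_0$ and $L_1$ do not determine $L$. The crossing corresponds to an unknown knot in $\Sigma(L_0)$ with an integral surgery to $\Sigma(L_1)$, and two $3$-manifolds can be related by infinitely many such knots \cite{Os}. There is even a Seifert fibred space which is $4$-surgery on infinitely many knots in $S^3$ \cite{Te}. Our main result is the following. We call a knot \emph{fibred} if its exterior fibres over the circle; it need not be null-homologous.

\begin{thm}\label{main}
Let $Y_0$ and $Y_1$ be L-spaces. Up to homeomorphism, only finitely many fibred knots in $Y_0$ have an integral surgery to $Y_1$. If $|H_1(Y_0)|$ and $|H_1(Y_1)|$ are coprime, then only finitely many knots in $Y_0$, fibred or not, have such a surgery.
\end{thm}

This supplies the inductive step whenever the determinants are coprime.

\begin{corol}\label{links}
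Let $L_0$ and $L_1$ be quasi-alternating links with coprime determinants. Only finitely many links have a crossing with resolutions $L_0$ and $L_1$. In particular, if Greene's conjecture is false, then the least determinant for which it fails is composite.
\end{corol}

The same applies to the formal L-spaces of Greene and Levine \cite{GL}.

\begin{corol}\label{formal}
Let $p$ be prime. If there are finitely many formal L-spaces with $|H_1|<p$, then there are finitely many with $|H_1|=p$.
\end{corol}

We do not prove the whole conjecture. Theorem \ref{main} follows from a more general statement, which shows what is missing.

\begin{thm}\label{general}
Let $Y_0$ and $Y_1$ be L-spaces and let $X$ be a sutured manifold. Consider the knots in $Y_0$ with irreducible exterior which have a minimal genus rational Seifert surface with complement $X$. Up to homeomorphism, only finitely many of them have an integral surgery to $Y_1$.
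\end{thm}

Greene's conjecture would thus follow if only finitely many $X$ occurred for each pair $Y_0,Y_1$. The genus of the surface is bounded, and this settles the case where $X$ is a product. We leave the other cases open.

The closest earlier result that we know is Zung's theorem \cite{Zu} that a $3$-manifold is $p/q$-surgery on finitely many hyperbolic fibred knots in $S^3$, provided $q\ge6$ and $p\not\equiv0,\pm1,\pm2 \pmod q$. It does not apply to integral slopes. L-space knots in a single twist family were studied by Baker and Motegi \cite{BM}.

Our approach is as follows. An infinite family of knot exteriors is obtained from one manifold by regluing along finitely many subsurfaces of the Seifert surface, using increasingly complicated maps. Since the two fillings do not change, these regluings must cancel in each filling across annuli or product regions. This part is in the spirit of Brock, Minsky, Namazi and Souto \cite{BMNS}, and adapts the cusp estimates of Futer and Schleimer \cite{FS}. Our main contribution is to show that if cancellation occurs in both fillings, then it already occurs in the exterior. The principal tool is Gabai's theorem \cite{G2} that at most one filling lowers the Thurston norm of a class, which Ni \cite{N2} used to study surgeries in product manifolds. For annuli we also need a taut foliation, built from a branched surface as in \cite{Br}.

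\section{Preliminaries}

Manifolds are compact and oriented, and Floer homology has $\Z/2$ coefficients. We use the theory of characteristic submanifolds \cite{Ja} freely, and pass to subsequences without changing notation.

Fix L-spaces $Y_0,Y_1$. Throughout, $M$ denotes an irreducible $3$-manifold with torus boundary $T$, carrying slopes $\mu_0,\mu_1$ at distance one with $M(\mu_i)\cong Y_i$. Then $H_2(M)=0$ and $H_2(M,T)\cong\Z$. A \emph{Seifert surface} is a connected norm-minimising surface $F$ with coherently oriented boundary which generates the latter group. We need four known facts.

\begin{enumerate}
\item[(F1)] Choose signs so that $Y=M(\mu_0+\mu_1)$ has $|H_1(Y)|=|H_1(Y_0)|+|H_1(Y_1)|$. Then $Y$ is an L-space and its core $K$ is Floer simple \cite[\S3]{RR}. Hence, by \cite{NW}, if $[K]$ has order $q$ then
\[1-\chi(F)/q=\max_{\mathfrak s}\big(d(Y,\mathfrak s+PD[K])-d(Y,\mathfrak s)\big).\]
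\item[(F2)] For one orientation of $Y_i$, the knot Floer complex of its core consists of positive chains \cite[\S3]{RR}. So $\tau_{\max}$ is the top Alexander grading, which detects $\chi(F)$ \cite{N1}. The bound of Hedden and Raoux \cite{HR} on the slice genus relative to the rational longitude then says that $F$ minimises $\chi_-$ among surfaces in $Y_i\times[0,1]$ bounded by $\partial F\times\{1\}$.
\item[(F3)] If $H_1(M)\cong\Z$, then $M$ fibres \cite[Proposition 1.4, Corollary 2.3]{RR}.
\item[(F4)] If a surgery on a knot in an L-space contains a non-separating sphere, then the exterior is a generalised solid torus. In particular, its Thurston norm vanishes if its rational longitude has order at most two \cite[Corollary 2.3, \S7]{RR}, \cite{Gi}.
\end{enumerate}

Let $Z$ be a $3$-manifold, $C\subset\partial Z$ an oriented multicurve, and $z\in H_2(Z,C)$ a class with boundary $[C]$. Let $x(z)$ be the least value of $-\chi(S)$ over surfaces $S$ without sphere components which have boundary $C$ and represent $z$. Surfaces attaining it are \emph{taut}. If a thickened punctured torus is attached along each component of $C$, then $z$ caps off to a closed class of Thurston norm $x(z)+|C|$. So $x$ is homogeneous and subadditive. If $C$ consists of coherent curves on tori which bound no discs, then $x$ is the Thurston norm.

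A \emph{product} between disjoint surfaces $W,W'\subset\partial Z$ is an embedded copy of $W\times[0,1]$, possibly with an open ball removed, whose ends are $W$ and $W'$. It gives an identification $W\to W'$. Allowing the ball lets us ignore connected summands.

A connected surface $W$ with boundary is \emph{large} if $\xi(W)=3\,\mathrm{genus}(W)+|\partial W|-3$ is positive. For annuli we put $\xi=0$. Essential curves may be peripheral. For large $W$, the graph $\CC(W)$ has the essential non-peripheral curves as vertices, joined when they meet at most twice. It is hyperbolic \cite{MM}, and the group $\mathrm{Mod}(W)$ of mapping classes fixing the boundary acts with finitely many orbits of edges. We denote base vertices by $o$. A sequence of homeomorphisms $g_n$ is \emph{bounded} if $d(g_no,o)$ is bounded, and \emph{divergent} if this tends to infinity. For an annulus, divergent means that the twisting exponents tend to $\pm\infty$.

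Suppose $Z$ is irreducible and $W$ is a large component of an incompressible surface $\mathcal W\subset\partial Z$. Either $W$ is a horizontal boundary component of an $I$-bundle in $(Z,\mathcal W)$, or some vertex of $\CC(W)$ misses the characteristic submanifold. We call such a vertex a \emph{footprint}. Every loop in $W$ bounding an essential singular annulus in $(Z,\mathcal W)$ can be homotoped off it.

\begin{mydef}
A \emph{pattern} consists of a $3$-manifold $V$, disjoint surfaces $W_1,\dots,W_r$ in its interior, each large or an annulus, and divergent sequences $\psi_{j,n}\in\mathrm{Mod}(W_j)$. We call the $W_j$ \emph{plates}, and write $V_n$ for the result of cutting along them and regluing by the $\psi_{j,n}$. The pattern is \emph{tight} if for all $n$:
\begin{enumerate}
\item[(T1)] no essential curve on a plate bounds a disc in $V_n$ inducing the framing of the plate;
\item[(T2)] the oriented boundary of a large essential subsurface of a plate never bounds a disjoint union of annuli in $V_n$.
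\end{enumerate}
\end{mydef}

The \emph{complexity} of a pattern is the list of the $\xi(W_j)$ in decreasing order. These lists are well-ordered lexicographically. The \emph{block} $B$ is the exterior of the plates, and is independent of $n$. A large plate gives two \emph{faces} in $\partial B$. An annular plate with core $c_j$ gives a torus $T_j\subset\partial B$ and a framing slope $a_j$. In $V_n$ this torus is filled along $b_j+k_{j,n}a_j$, where $a_j,b_j$ is a basis and $|k_{j,n}|\to\infty$. In a tight pattern the faces are incompressible, and none bounds a twisted $I$-bundle.

\begin{lemma}\label{factor}
After passing to a subsequence, regluing along $W$ by any sequence $\psi_n\in\mathrm{Mod}(W)$ is given by a pattern whose plates are essential subsurfaces of parallel copies of $W$. If $W$ is large and $\psi_n$ is bounded, these plates have $\xi<\xi(W)$.
\end{lemma}

\begin{proof}
This is clear for divergent sequences, and for annuli and pairs of pants, whose mapping classes are boundary twists. Otherwise we may assume $\psi_n$ is bounded. Follow a geodesic from $o$ to $\psi_no$. Since there are finitely many orbits of edges, $\psi_n$ is a product of boundedly many factors, each lying in a fixed finite set or stabilising one of finitely many curves. Up to finite index, the stabiliser of a curve consists of maps supported on its complementary components. Put the factors on separate copies of $W$, absorb the constant ones into $V$, and use induction on $\xi$.
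\end{proof}

A pattern can be simplified if $B$ contains one of the following:
\begin{enumerate}
\item[(M1)] an annulus joining $a_j$ to $a_k$ with $k\ne j$, or to an essential curve in a face;
\item[(M2)] a product between a face of $W_j$ and a subsurface of a face of another plate;
\item[(M3)] a product between the two faces of $W_j$, such that the monodromies $\phi_n$ of the resulting bundles have bounded translation length $\min_c d(c,\phi_nc)$ along a subsequence.
\end{enumerate}
In the first two cases we slide $\psi_{j,n}$ across the annulus or product onto the other plate, and delete $W_j$. In the third we conjugate $\phi_n$ to a bounded sequence. We then apply Lemma \ref{factor}. Each move lowers the complexity and preserves $V_n$, tightness, and the plates not involved. Sliding a plate onto one of greater complexity composes the regluing of the latter with a bounded sequence, so that it stays divergent. A pattern is \emph{reduced} if no move applies.

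\section{Results}

We begin with the consequences of Floer homology and two lemmas on taut surfaces.

\begin{lemma}\label{floer}
The number $|\chi(F)|$ is bounded in terms of $Y_0$ and $Y_1$. Essential subsurfaces of $F$ satisfy (T1) and (T2) in both $Y_0$ and $Y_1$.
\end{lemma}

\begin{proof}
After possibly exchanging the indices, there are negative definite $2$-handle cobordisms $Y_0\to Y\to Y_1$ \cite{OS3}, whose intersection forms are bounded in terms of the $|H_1(Y_i)|$. Each spin$^c$ structure on $Y$ extends over each of them with $|c_1^2|$ bounded. The inequality for $d$-invariants \cite{OS1} therefore bounds $d(Y,\mathfrak s)$ on both sides, and (F1) bounds $\chi(F)$.

Suppose (T1) or (T2) fails. Replace the annulus or subsurface in question by two discs or by annuli, placed at a deeper level of $Y_i\times[0,1]$. If $\chi(F)<0$ this lowers $\chi_-$, contrary to (F2). If $F$ is an annulus, then its core has order two in $H_1(M)$, hence in $H_1(Y_i)$, and bounds no disc.
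\end{proof}

\begin{lemma}[Gabai]\label{max}
Suppose $T\subset\partial Z$ is disjoint from $C$. A taut surface in $Z$ with boundary $C$ remains taut in at least one of $Z(\mu_0)$ and $Z(\mu_1)$. That is, $x=\max(x_0,x_1)$, where $x_i$ is computed in $Z(\mu_i)$.
\end{lemma}

\begin{proof}
Cap off $C$ with thickened punctured tori and double along all boundary components except $T$. The double retracts to one half, before and after filling. As singular and embedded norms agree \cite{G1}, doubling does not change the norms of the capped class. Now apply \cite[Corollary 2.4]{G2} to the prime summand containing $T$: a norm-minimising surface disjoint from $T$ remains so in all fillings but at most one.
\end{proof}

\begin{lemma}\label{vertical}
Let $P=W\times[0,1]$ be a product with large incompressible ends, $c\in\CC(W)$, and $0\le m_0\le m_1$. Let $S$ be a taut surface whose boundary meets the ends of $P$ in $m_0$ copies of $-c\times\{0\}$ and $m_1$ copies of $c\times\{1\}$. Suppose that $S$ has intersection number zero with some vertical arc away from $c$. If $m_1=0$, then $P$ can be chosen disjoint from $S$. If $m_0>0$, then some component of $S$ is an annulus joining the ends of $P$.
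\end{lemma}

\begin{proof}
Cutting along spheres disjoint from $S$, we may assume the manifold is irreducible. Make $S$ meet $(c\cup\partial W)\times[0,1]$ minimally. The resulting pieces of $S\cap P$ are annuli and horizontal copies of components of $W-c$ \cite{Wa}. The projection of $S\cap P$ has degree zero over one component, and degree $\pm(m_1-m_0)$ over the other component $U$. If $c$ is non-separating then $m_0=m_1$.

We could replace $S\cap P$ by annuli and $m_1-m_0$ copies of $U$ without changing the class. By tautness there are no other horizontal pieces. So $2m_0$ of the boundary curves parallel to $c$ lie on annular components, and their orientations force these to join opposite ends. If $m_1=0$, then $S\cap P$ consists of annuli parallel into $\partial W\times[0,1]$.
\end{proof}

Next we describe the geometric pieces of $V_n$ for a tight reduced pattern, where $\partial V$ is empty or toral. Assume $B$ is irreducible and is neither a solid torus nor $T^2\times I$. Let $\mathcal A$ be the union of tori and annuli complementary to the faces in $\partial B$. Let $G$ be the characteristic Seifert submanifold of $(B,\mathcal A)$. We include a collar of each annulus of $\mathcal A$, and omit components $T^2\times I$ missing these annuli. The rest of $B$ consists of pared manifolds. Gluing the faces turns it into a manifold $H_n$ bounded by tori, and turns $G$ into a union of Seifert pieces. Call a Seifert piece \emph{special} if it meets a face. Its fibre is then parallel to a boundary curve of a plate.

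Call $T_j$ \emph{vertical} if it lies in a Seifert piece with fibre $a_j$. Since (M1) does not apply, a special piece contains no vertical torus, and any other piece contains at most one. Fill the vertical tori first. This creates no exceptional fibres. Unless the piece becomes closed, the effect is that of a fixed filling followed by a $k_{j,n}$-fold twist along the fibre in another boundary torus. The piece may become a solid torus or $T^2\times I$. Now fill the other $T_j$. Every solid torus obtained in either way has this property:
\begin{itemize}
\item[$(*)$] its meridians $m_n$ converge projectively to a slope $m_\infty\ne m_n$, which is joined to some $a_j$ by an annulus in $B$ and is not the fibre of the adjacent piece.
\end{itemize}
Thus $\Delta(m_n,s)\to\infty$ for every fixed slope $s\ne m_\infty$. If the adjacent piece has become $T^2\times I$, absorb it. The twisting makes the new meridians converge to its fibre, so $(*)$ persists. After all such absorptions, a solid torus attached to a Seifert piece adds an exceptional fibre whose order tends to infinity.

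Finally, fill the tori around the boundaries of the large plates. These slopes have distance one from the fibres. So a special piece either has incompressible boundary, or becomes a solid torus attached to $H_n$ whose meridian is not the fibre. Every other Seifert piece which is not one of our solid tori is closed or has incompressible boundary.

\begin{lemma}\label{infinite}
Suppose a tight reduced pattern has at least one plate and the $V_n$ are rational homology spheres. Then the $V_n$ have infinitely many homeomorphism types.
\end{lemma}

\begin{proof}
Passing to a connected summand, assume $B$ is irreducible. If it is a solid torus or $T^2\times I$, then (T1) and the absence of (M1) make the $V_n$ lens spaces of unbounded order. Otherwise the description above applies.

Suppose first that all plates are annuli, so that $H_n$ is a fixed union of hyperbolic pieces. If a solid torus occurs, consider what it is attached to. We obtain a closed geodesic of length tending to zero, an exceptional fibre of unbounded order, or a lens space of unbounded order. If none occurs, every $T_j$ is vertical. Distinguish the fibres on the boundaries of the Seifert pieces, and the shortest and next shortest slopes on each cusp. The gluing across a maximal chain of pieces $T^2\times I$ is a product of high twists in slopes, consecutive ones distinct. So the greatest distance between distinguished slopes at its ends tends to infinity. If there is no such chain, then some Seifert piece has unbounded Euler number relative to distinguished slopes of its neighbours. In each case the lemma follows.

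Now suppose there is a large plate. We show that the simplicial volume of $V_n$ is unbounded. For each large plate $W$ there are two possibilities. Either both faces have footprints in their pared manifolds, and after gluing their distance in $\CC(W)$ tends to infinity. Or $W$ is the fibre of a component of $H_n$, and the translation length tends to infinity. An essential torus in $H_n$ would meet some plate in a non-peripheral curve bounding essential annuli on both sides. For large $n$ this is impossible, and no plate is horizontal in a Seifert fibration, so $H_n$ is hyperbolic.

We use two results on Kleinian groups. The first is Thurston's relative compactness theorem \cite{Th}, \cite[Theorem 2.7]{BBCM}: the discrete faithful representations of a pared manifold with incompressible faces are precompact on each component of the complement of the window. In particular the footprints have bounded length in $H_n$. The second is Minsky's theorem \cite[Theorem 3.1]{Mi} that, for large $\ell$, the curves of length at most $\ell$ form a non-empty uniformly quasiconvex subset of $\CC(W)$. Apply it to a geodesic between the two footprints, or between a short curve and its image under the monodromy. We obtain curves $\gamma\subset W$ of bounded length, whose number tends to infinity. They may be taken far from the footprints and from one another, also modulo the monodromy in the fibred case.

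Fix a component $p$ of $\partial W$, and let $D$ be the maximal neighbourhood of its cusp. Realise each $\gamma$ in a pleated surface homotopic to $W$. The horocycle of length one about $p$ maps into $D$. Expanding it until it touches itself gives an essential simple arc from $p$ to $p$ of bounded length. By the collar lemma this arc meets $\gamma$ boundedly often.

These arcs are essential and pairwise non-homotopic in $(H_n,D)$. Indeed, each arc together with $p$ spans a pair of pants, and homotopic arcs give pants with conjugate fundamental groups. This would give an essential singular annulus far from the footprints, or identify the pants by a power of the monodromy. By horoball packing, the number of classes of arcs of bounded length is at most a constant times the area of $\partial D$. So this area, and the volume of $H_n$, tend to infinity. The length of $p$ on $\partial D$ is at most $6|\chi(W)|$ \cite{Ag}. Hence the normalised lengths of all other slopes on $\partial D$ tend uniformly to infinity.

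Any other filled cusp is a fixed torus in $B$, filled as in $(*)$. If no essential annulus joins it to a face, its shape stays in a compact set by Thurston's theorem. Otherwise let $s$ be the slope of such an annulus. Then $s\ne m_\infty$, since (M1) does not apply. Cutting the plate along the end of the annulus gives an essential surface of bounded complexity with boundary slope $s$, so $s$ has bounded normalised length. In both cases the normalised length of $m_n$ tends to infinity.

By \cite{HK}, filling along slopes of sufficiently large normalised length preserves hyperbolicity and lowers volume by a bounded amount. The filled manifold is bounded by incompressible tori in $V_n$, so the simplicial volume of $V_n$ tends to infinity.
\end{proof}

\begin{lemma}\label{nodrop}
Consider a tight reduced pattern with only annular plates, irreducible block $B$, and $\partial V=T$. Let $B_n$ be obtained by filling only the $T_j$ with $j\notin J$, where $|J|\ge2$. Fix $z\in H_2(B,\bigcup_{j\in J}T_j)$. For large $n$, no annulus in $B_n$ joins $a_j$ to $a_k$ for distinct $j,k\in J$, and $z$ has the same Thurston norm in $B$ and $B_n$.
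\end{lemma}

\begin{proof}
Such an annulus would be vertical in a Seifert piece of $B_n$. A boundary torus of this piece either bounded it in $B$, with the same fibre, or is joined to it by a chain of pieces $T^2\times I$. In the second case the fibre slope takes each value only finitely often. So the annulus would exist in $B$, and (M1) would apply.

The norm is the sum of the norms in the geometric pieces. The dual of $z$ vanishes on the filled tori and on the boundaries of the solid tori in $(*)$. So it vanishes on the fibre of every Seifert piece that is altered, and has norm zero there before and after filling. In a filled hyperbolic piece, take a norm-minimising surface $S$ meeting the cores in the least number $q$ of points. Its Euler characteristic is bounded. If the filling slopes have length at least $\ell$, the area bound for essential surfaces \cite{Ag} gives $q\ell\le6(|\chi(S)|+q)$. Hence $q=0$ for large $n$.
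\end{proof}

The next two lemmas share a setting. Let $Z\subset M$ be an irreducible submanifold with $T\subset\partial Z$. Let $\partial Z$ contain disjoint large faces of equal complexity, parallel in $M$ to essential subsurfaces of $F$. Suppose $P_i\subset Z(\mu_i)$ is a product between two faces, for $i=0,1$. Suppose also that each $P_i$ is \emph{new}, meaning that no product in $Z$ joins its ends.

The ends of $P_i$ then have footprints in $Z$, and so contain curves which bound no essential annulus between faces in $Z$. Curves on faces are torsion in $H_1(M)$. Thus vertical annuli of $P_i$ have intersection number zero with the core, and define classes in $Z$.

\begin{lemma}\label{same}
The products $P_0$ and $P_1$ join the same pair of faces.
\end{lemma}

\begin{proof}
Otherwise each $P_i$ has an end $W_i$ which is not an end of the other. Choose vertical annuli $A_i\subset P_i$ on curves that bound no essential annulus in $Z$. If the products share a face, use the same oriented curve there. Regard $W_i$ as a properly embedded surface with boundary just outside the face. Choose integers $\nu_i$ so that
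\[z=[A_0]+[A_1]+\nu_0[W_0]+\nu_1[W_1]\]
has intersection number zero with a vertical arc of each product. By Lemma \ref{max}, a taut representative of $z$ in $Z$ is taut in some $Z(\mu_i)$. By Lemma \ref{vertical} it contains an annulus with the boundary of $A_i$, a contradiction.
\end{proof}

\begin{lemma}\label{holonomy}
Let $g_0,g_1\colon W\to W'$ be the identifications given by $P_0,P_1$. Then $h=g_0^{-1}g_1$ commutes with no pseudo-Anosov class of the interior of $W$.
\end{lemma}

\begin{proof}
Let $R$ be the closure of $\partial Z-(T\cup W\cup W')$. Call an incompressible surface with boundary in $R$ \emph{removable} if both products can be chosen disjoint from it. Cutting along it and keeping the piece containing $W$ preserves the setting and the map $h$. This piece contains $T$ because the products are new. Compressing discs for $R$ are removable.

\emph{Step 1. We may assume that some $u\in H^1(Z)$ vanishes on $T$ but not on $W$.}
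Suppose there is no such class, and compress $R$ fully. Then $W$ is planar, since a vertical annulus over a non-separating curve would provide one. So $\chi(\partial Z)\le-4$ and $b_1(Z)\ge4$. The classes vanishing on $T$ have rank at least two. They vanish on $W$, and hence on $W'$. Lifting them to $H^1(Z,T\cup W\cup W')\cong H_2(Z,R)$, we can make them vanish on a vertical arc of $P_0$. One more linear condition gives a class $z$, non-zero in $H^1(Z)$, which vanishes on vertical arcs of both products.

Represent $z$ by a surface $S$ with no disc or sphere components and maximal Euler characteristic. It is taut, and remains taut in $Z(\mu_0)$, say. Suppose it is not taut in $Z(\mu_1)$. Let $A\subset P_0$ be a vertical annulus on a curve that bounds no essential annulus in $Z$. For large $m$ we have $x_1(m[S]+[A])<x(m[S]+[A])$. So a taut representative of this class in $Z$ is taut in $Z(\mu_0)$. By Lemma \ref{vertical} it contains an annulus with the boundary of $A$, a contradiction.

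Thus $S$ is taut in both fillings, and is removable by Lemma \ref{vertical}. Cut along a non-separating component and repeat. This component has boundary, since $H_2(M)=0$, and has no boundary compression towards $R$. It stays incompressible and boundary incompressible when $W$ is glued to $W'$, because $P_0$ prevents a disc from meeting $W\cup W'$ in a single essential arc. Partial hierarchies are finite \cite[Theorem IV.7]{Ja}, so the process stops.

\emph{Step 2. We remove the closed homology classes.}
In both fillings $[W]+[W']$ is represented by annuli. By Lemma \ref{max} and (T1), the same holds in $Z$. By (T2), one of these annuli joins $\partial W$ to $\partial W'$. It is removable, and cutting along it puts $W$ and $W'$ in one boundary component. Compress $R$ again.

Cap each other boundary component, except $T$, with an irreducible acylindrical manifold with connected incompressible boundary. We can glue so that $u$ extends, since mapping classes act transitively on the primitive cohomology classes of a closed surface. Call the result $Z^+$. Essential annuli can be isotoped off the caps, so the products are still new. Since $H_2(M)=0$, the group $H_2(Z)$ is generated by boundary components. It therefore maps to zero in $H_2(Z^+(\mu_i))$.

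\emph{Step 3.}
Suppose $f$ is pseudo-Anosov and commutes with $h$. After taking a power, represent it by a map fixing $\partial W$ with all fractional Dehn twist coefficients zero. Then $f$ commutes with $h$ relative to the boundary. The map $f\times\mathrm{id}$ of $P_i$ extends by the identity to a homeomorphism $f_i$ of $Z^+(\mu_i)$, and $f_0,f_1$ agree on the boundary.

Let $S\subset Z^+$ be a properly embedded surface disjoint from $T$. The difference $f_i^m(S)-S$ is homologous to a sum of vertical annuli of $P_i$, so it comes from $H_2(Z,W\cup W')$. The two resulting classes have the same boundary, so by Step 2 they agree in both fillings. Lemma \ref{max} now gives surfaces $S_m\subset Z^+$ with
\begin{equation}\label{iterate}
\partial S_m=f_0^m(\partial S),\qquad -\chi(S_m)\le-\chi(S).
\end{equation}

No annulus in $Z^+$ joins a curve $e\in\CC(W)$ to $W'$. Otherwise \eqref{iterate} would give such an annulus on every $f^m(e)$, and $W$ would have no footprint. Consider any other essential annulus starting on $e$ with boundary disjoint from $\partial W\cup\partial W'$. Because of $P_0$, it returns to a parallel copy of $e$, and is parallel into $W$ in $Z^+(\mu_0)$ up to connected summands. The region it cuts off must contain $T$. But then the complementary region contains an annulus from $e$ to $W'$.

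So, for the boundary pattern $\partial W\cup\partial W'$, the face $W$ lies in a simple piece of $Z^+$, apart from a collar. Such a piece contains only finitely many essential surfaces with bounded Euler characteristic and boundedly many intersections with the boundary pattern \cite[\S6.3]{Ma}. Take $S$ dual to $u$. Each $S_m$ becomes essential after boundedly many compressions and boundary compressions. Each of these replaces $\partial S_m\cap W$ by a disjoint homologous $1$-manifold, which is non-zero in $H_1(W,\partial W)$. Hence $f^m(\partial S\cap W)$ stays in a bounded part of the arc and curve graph of $W$. This is impossible for a pseudo-Anosov map \cite{MM}.
\end{proof}

The last lemma is the obstruction that we use for annular plates.

\begin{lemma}\label{foliation}
Let $E$ be the exterior of a link in a rational homology sphere $Y$. Let $S\subset E$ be norm-minimising, with no disc components and no null-homologous union of components. Suppose $\partial S$ meets every boundary torus in curves at distance one from the meridian, and that both orientations occur on every torus. Then $Y$ is not an L-space.
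\end{lemma}

\begin{proof}
Passing to a summand, assume $E$ is irreducible. Tube adjacent opposite curves until the orientation changes exactly twice around each torus. Extend $S$ to the link and smooth it to a co-oriented branched surface. Along each link component, the positive sheets merge and continue as the negative sheets. The complement is $E$ cut along $S$. It is a taut sutured manifold, since its surfaces $R_\pm$ are obtained from $S$ by tubing.

Replace each component $S_j$ by its product with a Cantor set. Along each link component, match the Cantor sets on the two sides by an order-preserving homeomorphism. This gives a lamination. A closed leaf would be null-homologous in $Y$, giving a relation $\sum w_j[S_j]=0$ with $w_j\ge0$ not all zero. A level set of the bounding chain would then give a null-homologous union of components. So there is no closed leaf.

A complementary region is built from components of the sutured manifold and products $S_j\times I$, glued along sutures. It is thus the union of a compact taut sutured manifold and products over non-compact surfaces. Foliate the compact part by \cite{G1}. Using a hierarchy of balanced sutured manifolds \cite[Theorem 8.2]{Ju}, we create no closed leaves. The foliation extends over the products, because finitely many boundary circles of a non-compact surface form part of a free basis of its fundamental group. We obtain a co-oriented foliation of $Y$ without closed leaves. It is taut, so $Y$ is not an L-space \cite{OS2,Bo,KR}.
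\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose there are infinitely many distinct triples $(M_n,\mu_0,\mu_1)$. The distance from $\mu_i$ to the rational longitude is at most $|H_1(Y_i)|$. So the pair of slopes has finitely many possibilities up to twisting along the longitude. We may therefore assume that the $M_n$ are obtained from one manifold, with fixed slopes, by regluing along a Seifert surface $F$.

By Lemma \ref{factor}, a subsequence is given by a pattern whose plates are essential subsurfaces of parallel copies of $F$. Choose one of least complexity among all subsequences. It is reduced and has at least one plate. Filling $T$ gives patterns for the constant sequences $Y_0$ and $Y_1$. All three patterns are tight by Lemma \ref{floer}.

\medskip
\emph{Case 1. There is a large plate.}
Call the plates of greatest complexity \emph{top} plates, and let $Z_n$ be their exterior in $M_n$. Consider a sequence of products in $Z_n(\mu_i)$ between a fixed pair of faces. Call it \emph{cancellable} if its identifications are bounded, and if it either joins different plates or gives monodromies of bounded translation length. A cancellable product is new for large $n$. Otherwise we could slide or conjugate in $M_n$, as in (M2) or (M3), and lower the complexity.

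Each filling has a cancellable product. Indeed, apply moves which remove plates other than top plates for as long as possible. They alter the markings of the top faces by bounded sequences. By Lemma \ref{infinite} the resulting pattern is not reduced, so (M2) or (M3) applies to a top plate.

By Lemma \ref{same}, all cancellable products in the two fillings join the same faces $W,W'$. Let $g_{i,n}\colon W\to W'$ be the identifications. Let $v_n\in\CC(W)$ be the curve glued to the base curve of the opposite face of its plate, and define $v_n'\in\CC(W')$ likewise. Both tend to infinity. We claim that the Gromov products satisfy
\begin{equation}\label{backtrack}
(g_{i,n}v_n\cdot v_n')_o\to\infty\qquad(i=0,1).
\end{equation}

If $W,W'$ belong to one plate, this says that $(\phi_no\cdot\phi_n^{-1}o)_o\to\infty$. That holds because $\phi_n$ diverges and has bounded translation length. If they belong to different plates, it suffices to show that $d(g_{i,n}v_n,v_n')$ is bounded. Were it unbounded, merging the two plates would leave a top plate. The argument above would give a cancellable product for the merged pattern. The exterior of its top plates is $Z_n(\mu_i)$ with the first product removed. So we would have a cancellable product with different ends, which is impossible.

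By \eqref{backtrack}, the bounded sequence $h_n=g_{0,n}^{-1}g_{1,n}$ has $(v_n\cdot h_nv_n)_o\to\infty$. So $h_n$ moves two points of $\CC(W)$ by a bounded amount, and the distance between these points tends to infinity.

For large $n$, the class $h_n$ is not reducible of infinite order. A bounded power of such a class translates far in the curve graph of a proper subsurface. By the bounded geodesic image theorem \cite{MM}, both points would lie near the boundary of that subsurface. If $h_n$ has finite order, its centraliser is infinite, since this holds whenever the almost fixed set has large enough diameter \cite{Li}. (For $\xi=1$ this is clear from the Farey graph.) The quotient orbifold then supports a pseudo-Anosov map, a power of which lifts to commute with $h_n$. The only other possibility is that $h_n$ is itself pseudo-Anosov. Either way we contradict Lemma \ref{holonomy}.

\medskip
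\emph{Case 2. All plates are annuli.}
In this case, annuli joining the curves $c_j$ are understood to induce the framings $a_j$. By Lemma \ref{infinite}, the filled block $B(\mu_0)$ contains an annulus $A$ joining, say, $a_1$ to $a_2$. It defines a class $z$ in $B$. Since the pattern for $M_n$ is reduced, $p=x(z)$ is positive. Let $N$ be the exterior of $c_1\cup c_2$ in $M_n$. Take $n$ large enough for Lemma \ref{nodrop} to apply to $z$ and every $J\supset\{1,2\}$.

\emph{No annulus joins $c_1$ to $c_2$ in $Y_1$.}
Suppose $A'$ does. If $\partial A'=\pm\partial A$, then $z$ has norm zero in both fillings of $N$, contrary to Lemma \ref{max}. Otherwise $a_1=a_2=-a_1$ in $H_1(N)$. Fill $T_2$ along $a_2$. Then $a_1$ bounds a disc $D_i$ after filling $T$ along $\mu_i$, and $D_0,D_1$ meet the new core with opposite signs. Lemma \ref{max}, applied to two opposite copies of $a_1$, gives a disc $D$ bounded by $a_1$ before $T$ is filled.

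For some $i$, the singular sphere $D\cup D_i$ has non-zero intersection with the new core. So a surgery on $c_2\subset Y_i$ contains a non-separating sphere. By (F4) the Thurston norm of the exterior of $c_2$ vanishes. So does that of $N(\mu_i)$, where $c_1$ is a parallel copy of $c_2$. The annulus from the other filling therefore has norm zero in both fillings. This gives an annulus joining $a_1$ to $a_2$ in $N$, contrary to Lemma \ref{nodrop}.

\emph{Two further curves.}
By Lemma \ref{infinite}, moves (M1) eventually remove every plate of the pattern for $Y_1$. So each plate takes part in a move. Consider the first move involving $c_1$ or $c_2$. We may assume it joins $c_2$ to a curve $c_3$, and we slide onto $c_2$. Let $c_4$ be the partner of $c_1$ in its first move. These four curves are distinct. Fix a large $n$. In $Y_1$ we have an annulus $A_2$ from $c_2$ to $c_3$ which misses $c_1\cup c_4$, and an annulus $A_1$ from $c_1$ to $c_4$.

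Choose $A_1$ to meet $c_2$ in the least number $q$ of points. If $q=0$, make it disjoint from $A_2$ and put $z'=[A_1]+[A_2]$. If $q>0$, put $z'=[A_2]$. Orient the annuli to agree with $\partial z$ on $T_1$ and $T_2$, and call these boundary orientations positive.

Let $N'$ be the exterior of the four curves in $M_n$, and let $S\subset N'$ be taut in the class $mz+z'$. As $m\to\infty$, the norm of this class is unbounded in $N'$ and bounded in $N'(\mu_0)$. So for large $m$ the surface $S$ is taut in $N'(\mu_1)$. There $z'$ is represented by annuli, whence $-\chi(S)\le mp$. No component of $S$ is a disc. By Lemma \ref{nodrop}, the component containing the single curve on $T_3$ is not an annulus. The same holds for $T_4$ if $q=0$.

Arrange that $S$ meets $A_2$ in essential circles, and enlarge the neighbourhood of $c_2$ to contain $A_2$. If $q=0$, do the same for $c_1$ and $A_1$. What remains of $S$ represents $mz$ in $E=N(\mu_1)$. It is norm-minimising, since $z$ has norm $p$ in $E$ by Lemma \ref{max}. Let $S'$ be the union of its components of negative Euler characteristic.

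Follow $S$ inwards from its curve on $T_3$, which is negative. No annular piece leads to $T_1$, so we reach $S'$ at a curve on $T_2$. Either this curve is negative, or we have passed an annulus with two negative boundary curves. As $m>0$, there is also a positive curve on $T_2$ belonging to $S'$ or to an annulus with two positive curves. So, after adding at most one annulus to $S'$, both orientations occur on $T_2$. If $q=0$, do the same at $T_1$. A null-homologous union of components would have norm zero, and so consist of added annuli, which their boundaries rule out. Thus Lemma \ref{foliation} gives a contradiction when $q=0$.

\emph{The case $q>0$.}
Now $S'$ misses $c_4$. Make it meet $A_1$ minimally. The intersection consists of circles and a graph in $A_1$, whose $q$ vertices are the points of $c_2$. Every edge is essential in $S'$, since an outermost inessential edge would lower $q$. Call a corner of the graph a \emph{cusp} if the two curves of $\partial S'$ beside it are coherently oriented. Every vertex has at least two corners which are not cusps.

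Each complementary region $\Omega$ has an even number $k(\Omega)$ of cusps. A disc region without cusps would compress $R_+$ or $R_-$ in the sutured complement of $S'$, which is impossible. Hence $\chi(\Omega)-k(\Omega)/2\le0$ for every region. If there are $e$ edges, counting corners gives $2e\ge2q+\sum k(\Omega)$. Therefore
\[0=\chi(A_1)=q-e+\sum\chi(\Omega)\le\sum\big(\chi(\Omega)-k(\Omega)/2\big),\]
and every term vanishes.

Starting at $c_1$, we thus cross only annular regions without cusps until we reach a cycle $\delta$ of the graph. It lies in a component $R$ of $R_\pm$. Its edges are essential, so it cannot be isotoped off the tubes of $R$ along $T_2$. Add a parallel copy of $R$ to $S'$. The union is norm-minimising, being part of $S'\cup R_\pm$. Enlarge the neighbourhood of $c_1$ along $A_1$ until it cuts this copy along $\delta$.

The pieces on both sides of $\delta$ have negative Euler characteristic, and they induce opposite orientations on $T_1$. Discard all annular pieces except the one possibly added at $T_2$. Since no annulus joins $T_1$ to $T_2$, both orientations still occur on $T_2$. Lemma \ref{foliation} again shows that $Y_1$ is not an L-space. This contradiction completes the proof.
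\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a fibred knot we have $X=F\times[0,1]$. By Lemma \ref{floer} there are finitely many possibilities for $F$, so Theorem \ref{general} gives the first statement.

Suppose the orders are coprime. A closed summand of the exterior is a summand of $Y_0$, so it has finitely many possibilities. Removing it, we may assume that the exterior $M$ is irreducible. The group $H_1(M,T)$ is a quotient of both $H_1(Y_0)$ and $H_1(Y_1)$, so it is trivial. By duality $H_1(M)\cong\Z$, and $M$ fibres by (F3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{links}]
Remove a ball around the crossing and take the double branched cover. The result has fillings $\Sigma(L_0)$, $\Sigma(L_1)$ and $\Sigma(L)$ along slopes $\mu_0$, $\mu_1$ and $\mu_0\pm\mu_1$. By Theorem \ref{main} there are finitely many possibilities for $\Sigma(L)$. It is a well-known consequence of the orbifold theorem \cite{BLP} that each is the double branched cover of finitely many links. For the last statement, two positive integers with prime sum are coprime, and the unknot is the only quasi-alternating link of determinant one.
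\end{proof}

Finally, we recall the $3$-manifold version of the definition with which we began.

\begin{mydef}
The class of formal L-spaces is generated from $S^3$ by the following rule: if $Y,Y_0,Y_1$ are fillings of one manifold along slopes at pairwise distance one, $Y_0$ and $Y_1$ are formal L-spaces, and $|H_1(Y)|=|H_1(Y_0)|+|H_1(Y_1)|$, then $Y$ is a formal L-space.
\end{mydef}

\begin{proof}[Proof of Corollary \ref{formal}]
Formal L-spaces are L-spaces \cite{OS3}. If $|H_1(Y)|=p$, then $|H_1(Y_0)|$ and $|H_1(Y_1)|$ are coprime and less than $p$. So there are finitely many pairs $(Y_0,Y_1)$, and by Theorem \ref{main} each gives finitely many $Y$.
\end{proof}

\end{document}
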